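# A short proof of diagonalization modulo symmetric spaces in semifinite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ber, Sukochev, Zanin and Zhao proved that a commuting self-adjoint tuple in a σ-finite semifinite von Neumann algebra is diagonal up to an arbitrarily small perturbation from given symmetric spaces if and only if its quasicentral modulus vanishes. We give a short direct proof. It rests on one reflection formula and one Cayley transform, and it needs no absorption theorem and no structure theory of von Neumann algebras.

## 1. The theorem

Let $\mathcal M\subset B(H)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Write $\|x\|$ for the operator norm and $l(x)$ for the projection onto $\overline{xH}$. The set
$$\mathcal F=\{x\in\mathcal M:\tau(l(x))<\infty\}$$
is a two-sided $*$-ideal, and $\tau(l(xp))\le\tau(p)$ for every $x\in\mathcal M$ and every projection $p\in\mathcal M$.

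For a symmetric Banach function space $E$ on $(0,\infty)$, let $E(\mathcal M)$ be the associated operator space. Its norm is $\|x\|_E=\|\mu(x)\|_E$, where $\mu(x)$ is the singular value function. Let $E^0$ be the closure of $L_1\cap L_\infty$ in $E$. Given such spaces $\Phi=(E_1,\dots,E_n)$, put
$$\Phi(\mathcal M)=\prod_jE_j(\mathcal M),\qquad \Phi^0(\mathcal M)=\prod_jE^0_j(\mathcal M),\qquad \|\beta\|_\Phi=\max_j\|\beta(j)\|_{E_j}.$$
Operations on tuples are coordinatewise, and $\|\beta\|=\max_j\|\beta(j)\|$. For a single operator $x$ we write $\|x\|_\Phi=\max_j\|x\|_{E_j}$.

The *quasicentral modulus* of $\alpha\in\mathcal M^n$ is
$$k_\Phi(\alpha)=\sup_a\ \inf_{r\ge a}\|[r,\alpha]\|_\Phi,$$
where $a$ and $r$ run over the positive contractions in $\mathcal F$. An operator is *diagonal* if it is a countable strong sum of scalar multiples of pairwise orthogonal projections. A *diagonal tuple* is a commuting tuple of diagonal operators.

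**Theorem** (Ber–Sukochev–Zanin–Zhao [1, Theorem 1.2 and Remark 1.3]). *Suppose that $\mathcal M$ is σ-finite, and let $\alpha\in\mathcal M^n$ be a commuting self-adjoint tuple. The following are equivalent.*

*(i) $k_\Phi(\alpha)=0$.*

*(ii) For every $\varepsilon>0$ there is a diagonal tuple $\delta\in\mathcal M^n$ with $\alpha-\delta\in\Phi^0(\mathcal M)$ and $\|\alpha-\delta\|_\Phi\le\varepsilon$.*

*In (ii) one can also require $\|\alpha-\delta\|\le\varepsilon$.*

### Previous work

For $B(H)$ with $H$ separable, the theorem is due to Voiculescu: see [12, Corollary 2.6] for one ideal and [13, Proposition 7.1] for several. He deduced it from an absorption theorem for representations modulo normed ideals. Davidson [4] gave another proof of its best-known consequence, that normal operators are diagonal plus Hilbert–Schmidt. Li, Shen and Shi [10] extended that consequence to semifinite algebras with separable predual.

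Ber, Sukochev, Zanin and Zhao proved the theorem first for factors and then, in [1], in general. Their sequel [2] uses it without reproving it, and I know of no other proof in this generality. The proof in [1] runs as follows.

1. Reduce to a properly infinite algebra in which $\alpha$ and the centre generate no nonzero finite projection.
2. Build a model of $\alpha$ from centre-valued homomorphisms, obtained by a Borel selection theorem.
3. Prove by comparison theory that the model is approximately equivalent to $\alpha$.
4. Construct asymptotically commuting isometries and combine them with a quasicentral partition of unity.
5. Deduce an absorption theorem, and apply it in both directions.

### What is new

The contribution of this paper is a proof of the full theorem that needs none of these five steps. It has no case distinctions, and it avoids absorption even for $B(H)$. The auxiliary result [1, Theorem 1.4] on approximately equivalent homomorphisms is bypassed rather than reproved.

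Here is the idea. Cut the joint spectrum of $\alpha$ by a grid. A $\tau$-finite projection commuting with the grid can be moved by one reflection to commute with any other grid, *without changing its trace* (Lemma 2). We repeat this for rapidly shrinking grids. Every reflection except the first then has a tiny commutator with $\alpha$. The hypothesis $k_\Phi(\alpha)=0$ lets us replace the first by a Cayley transform that also has a small commutator (Lemma 3). In the limit a finite block splits off, and von Neumann's exhaustion argument [11] finishes the proof.

## 2. Preliminaries

We use the following basic properties of symmetric spaces; see [6, 8, 9].

- $E(\mathcal M)$ is a Banach space. We have $\|x^*\|_E=\|x\|_E$, and $\|axb\|_E\le\|a\|\,\|x\|_E\,\|b\|$ for $a,b\in\mathcal M$. If $0\le x\le y$, then $\|x\|_E\le\|y\|_E$.
- $\|x\|_E\le C_E\max(\|x\|_1,\|x\|)$ for $x\in\mathcal F$, and $E^0(\mathcal M)$ is the closure of $\mathcal F$ in $E(\mathcal M)$.
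- An element of a corner $f\mathcal Mf$ has the same norm in $E(f\mathcal Mf)$ as in $E(\mathcal M)$.

Since $a\le l(a)$ for positive contractions, $k_\Phi(\alpha)=0$ means exactly this:

> **(Q)** For every $\tau$-finite projection $q$ and every $\varepsilon>0$ there is $r\in\mathcal F$ with $q\le r\le1$ and $\|[r,\alpha]\|_\Phi\le\varepsilon$.

Note that $q\le r\le 1$ forces $rq=qr=q$.

**Grids.** From now on $\alpha$ is a commuting self-adjoint tuple. For $\eta>0$, partition $\mathbb R^n$ into the standard half-open cubes of side $\eta$. Let $e_1,\dots,e_N$ be the nonzero spectral projections of $\alpha$ for these cubes, and let $c_1,\dots,c_N\in\mathbb R^n$ be the corresponding centres. Put
$$\alpha^\eta=\sum_ic_ie_i,\qquad \mathcal M_\eta=\mathcal M\cap\{e_1,\dots,e_N\}'.$$
The von Neumann algebra $\mathcal M_\eta$ contains all spectral projections of $\alpha$. Since $\|\alpha-\alpha^\eta\|\le\eta/2$,
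$$\|[x,\alpha]\|\le\eta\|x\|\quad(x\in\mathcal M_\eta),\qquad \|[x,\alpha]\|_\Phi\le\eta\|x\|_\Phi\quad(x\in\mathcal M_\eta\cap\mathcal F).\tag{1}$$
Every $\tau$-finite projection $q$ lies under a $\tau$-finite projection of $\mathcal M_\eta$, namely $\sum_il(e_iq)$.

The next facts are routine and also appear in [1]. We write $\Phi\cap L_\infty=(E_j\cap L_\infty)_j$, each intersection carrying the maximum of the two norms.

**Lemma 1.** *Suppose that $k_\Phi(\alpha)=0$.*

*(a) If $\beta\in\mathcal M^n$ and $\beta-\alpha\in\Phi^0(\mathcal M)$, then $k_\Phi(\beta)=0$.*

*(b) If a projection $f\in\mathcal M$ commutes with $\alpha$, then $k_\Phi(f\alpha)=0$ in $f\mathcal Mf$.*

*(c) $k_{\Phi\cap L_\infty}(\alpha)=0$.*

*Proof.* We check (Q) for given $q$ and $\varepsilon$.

(a) Write $\beta=\alpha+x+y$ with $x\in\mathcal F^n$ and $\|y\|_\Phi\le\varepsilon$. Enlarge $q$ to dominate all $l(x(j))$ and $l(x(j)^*)$, and take $r$ from (Q). Then $[r,x]=0$, so $\|[r,\beta]\|_\Phi\le3\varepsilon$.

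(b) Here $q\le f$. For $r$ from (Q) we have $q\le frf\le f$ and $[frf,f\alpha]=f[r,\alpha]f$.

(c) Take the grid $e_1,\dots,e_N$ of side $\varepsilon$, and enlarge $q$ so that $q\in\mathcal M_\varepsilon$. Take $r$ from (Q) with $\varepsilon/N$ in place of $\varepsilon$, and put $r'=\sum_ie_ire_i$. Then $r'\in\mathcal M_\varepsilon\cap\mathcal F$ and $q\le r'\le1$. The commutator $[r',\alpha]=\sum_ie_i[r,\alpha]e_i$ has $\Phi$-norm at most $\varepsilon$. By (1), its operator norm is also at most $\varepsilon$. ∎

## 3. A reflection and a Cayley transform

The first lemma combines echelon form from linear algebra with the classical device of exchanging two projections $p,p'$ by the sign of $1-p-p'$; see [5, 7].

**Lemma 2.** *Let $p\in\mathcal M$ be a $\tau$-finite projection, and let $e_1,\dots,e_N\in\mathcal M$ be projections with sum $1$. The von Neumann algebra generated by $p,e_1,\dots,e_N$ contains a $\tau$-finite projection $g$ such that $\|g\|_\Phi\le2\|p\|_\Phi$ and, for $w=1-2g$, the projection $wpw$ commutes with every $e_i$.*

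*Proof.* Put $s_0=0$ and
$$s_i=p\wedge(e_1+\dots+e_i),\qquad p'=\sum_{i=1}^Nl(e_is_i).$$
Then $p'$ is a projection commuting with every $e_i$. Since $e_is_i=e_i(s_i-s_{i-1})$,
$$\tau(p')\le\sum_i\tau(s_i-s_{i-1})=\tau(p).$$
Moreover, $p'$ is injective on $pH$. Indeed, let $0\ne\xi\in pH$, and let $i$ be the last index with $e_i\xi\ne0$. Then $\xi\in s_iH$, so $e_ip'\xi=p'e_i\xi=e_i\xi\ne0$.

Now put
$$h=1-p-p',\qquad g=\chi_{(-\infty,0)}(h),\qquad w=1-2g,$$
so that $h=w|h|$. We have $hp=-p'p=p'h$ and, taking adjoints, $ph=hp'$. Hence $p$ commutes with $h^2$, and therefore with $|h|$.

As $hp=-p'p$, the positive operator $|h|$ is injective on $pH$. So $|h|pH$ is dense in $pH$. Since $w|h|pH=hpH\subset p'H$, we get $wpw\le p'$. Equality follows from $\tau(p')\le\tau(p)<\infty$.

Finally, $g=\chi_{(1,\infty)}(p+p')\le p+p'=p+wpw$. Thus $g$ is $\tau$-finite and $\|g\|_\Phi\le2\|p\|_\Phi$. ∎

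The second lemma turns smallness in operator norm into smallness in $\Phi$-norm. It switches a reflection off gradually, in the spirit of Berg's technique [3]. What matters is that $\eta$ does not depend on $g$.

**Lemma 3.** *Suppose that $k_\Phi(\alpha)=0$. For every $\tau$-finite projection $q$ and every $\varepsilon>0$ there is $\eta>0$ with the following property. If $g\in\mathcal M$ is a projection with $\|[g,\alpha]\|\le\eta$, and $w=1-2g$, then there is a unitary $u\in1+\mathcal F$ with*
$$\|[u,\alpha]\|_\Phi\le\varepsilon,\qquad\|(u-w)q\|\le\varepsilon.$$

*Proof.* Put $t=2/\varepsilon^2$. Using (Q), choose first $r\in\mathcal F$ with $q\le r\le 1$, and then $\eta>0$, so that
$$\|[r,\alpha]\|_\Phi+2\eta\|r\|_\Phi\le\frac{\varepsilon}{2t}.$$
Given $g$, define
$$a=grg,\qquad R=(1-\mathrm ita)^{-1},\qquad u=(1+\mathrm ita)R=2R-1.$$
Then $\|R\|\le1$, the operator $u$ is unitary, and $u-1=2\mathrm itaR\in\mathcal F$. The first estimate follows from the identities
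$$[u,\alpha]=2\mathrm it\,R[a,\alpha]R,\qquad [a,\alpha]=g[r,\alpha]g+[g,\alpha]rg+gr[g,\alpha].$$
Since $R(1-g)=1-g$, we have $u-w=2Rg$. As $gqg\le a$,
$$\|(u-w)q\|^2=4\|RgqgR^*\|\le4\|RaR^*\|\le\sup_{s\ge0}\frac{4s}{1+t^2s^2}=\frac2t=\varepsilon^2.\qquad∎$$

## 4. Proof that (i) implies (ii)

By Lemma 1(c) we may replace $\Phi$ by $\Phi\cap L_\infty$, which only strengthens the conclusion. So in this section **each norm $\|\cdot\|_{E_j}$ dominates the operator norm**. This also accounts for the last sentence of the theorem.

**Proposition 4.** *Suppose that $k_\Phi(\alpha)=0$. Let $q$ be a $\tau$-finite projection and let $\varepsilon>0$. There are a commuting self-adjoint tuple $\beta\in\mathcal M^n$ and a $\tau$-finite projection $p$ commuting with $\beta$ such that $p\beta$ is diagonal and*
$$\beta-\alpha\in\Phi^0(\mathcal M),\qquad\|\beta-\alpha\|_\Phi\le3\varepsilon,\qquad\|(1-p)q\|\le\varepsilon.$$

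*Proof.* Let $\eta_0$ be given by Lemma 3 for $q$ and $\varepsilon$. Take a $\tau$-finite projection $p_0\ge q$ in $\mathcal M_{\eta_0}$. Then choose positive numbers $\eta_1,\eta_2,\ldots\to0$ with
$$4\|p_0\|_\Phi\sum_{m\ge1}\eta_m\le\varepsilon.$$

Given $p_m\in\mathcal M_{\eta_m}$, apply Lemma 2 to $p_m$ and the grid projections of side $\eta_{m+1}$. All of these lie in $\mathcal M_{\eta_m}$. We obtain inductively, for $m\ge0$, projections $g_m$ with
$$g_m\in\mathcal M_{\eta_m}\cap\mathcal F,\qquad w_m=1-2g_m,\qquad p_{m+1}:=w_mp_mw_m\in\mathcal M_{\eta_{m+1}},$$
and $\|g_m\|_\Phi\le2\|p_m\|_\Phi=2\|p_0\|_\Phi$. By (1),
$$\|[g_0,\alpha]\|\le\eta_0,\qquad\sum_{m\ge1}\|[w_m,\alpha]\|_\Phi\le\varepsilon.$$
Lemma 3, applied to $g_0$, gives a unitary $u_1\in1+\mathcal F$ with
$$\|[u_1,\alpha]\|_\Phi\le\varepsilon,\qquad\|(u_1-w_0)q\|\le\varepsilon.$$

For $m\ge1$ put $u_{m+1}=w_mu_m$ and $\alpha_m=u_m^*\alpha u_m$. The differences
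$$\alpha_1-\alpha=u_1^*[\alpha,u_1],\qquad\alpha_{m+1}-\alpha_m=u_{m+1}^*[\alpha,w_m]u_m$$
lie in $\mathcal F^n$, and their $\Phi$-norms have sum at most $2\varepsilon$. Hence $\alpha_m$ converges in operator norm to a commuting self-adjoint tuple $\gamma$, with $\gamma-\alpha\in\Phi^0(\mathcal M)$ and $\|\gamma-\alpha\|_\Phi\le2\varepsilon$.

The $\tau$-finite projection $p=u_m^*p_mu_m$ does not depend on $m\ge1$. By (1),
$$\|[p,\alpha_m]\|=\|[p_m,\alpha]\|\le\eta_m\to0,$$
so $p$ commutes with $\gamma$. Also $(1-p_1)w_0q=w_0(1-p_0)q=0$, and therefore
$$\|(1-p)q\|=\|(1-p_1)u_1q\|=\|(1-p_1)(u_1-w_0)q\|\le\varepsilon.$$

Finally, choose $\eta>0$ with $\eta\|p\|_\Phi\le\varepsilon$. Let $\gamma^\eta$ be the grid approximation of $\gamma$, and put $\beta=p\gamma^\eta+(1-p)\gamma$. This is a commuting self-adjoint tuple, it commutes with $p$, and $p\beta$ is diagonal. The difference $\beta-\gamma=p(\gamma^\eta-\gamma)$ lies in $\mathcal F^n$ and has $\Phi$-norm at most $\varepsilon$. ∎

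**Exhaustion.** Assume (i), fix $\varepsilon>0$, and put $\varepsilon_m=2^{-m}\varepsilon/3$. Since $\mathcal M$ is σ-finite, there are $\tau$-finite projections $q_m\uparrow1$. Start with $\delta_0=\alpha$ and $f_0=1$.

Suppose that $\delta_{m-1}$ is a commuting self-adjoint tuple with $k_\Phi(\delta_{m-1})=0$, and that it commutes with the projection $f=f_{m-1}$. By Lemma 1(b), Proposition 4 applies in $f\mathcal Mf$ to the tuple $f\delta_{m-1}$, the projection $l(fq_m)$ and the number $\varepsilon_m$. Call the resulting tuple $\beta_m$ and the resulting projection $P_m\le f$; both are zero if $f=0$. Put
$$\delta_m=(1-f)\delta_{m-1}+\beta_m,\qquad f_m=f-P_m.$$
Then $\delta_m$ is a commuting self-adjoint tuple that commutes with $f_m$, and
$$\delta_m-\delta_{m-1}\in\Phi^0(\mathcal M),\qquad\|\delta_m-\delta_{m-1}\|_\Phi\le2^{-m}\varepsilon.$$
By Lemma 1(a), $k_\Phi(\delta_m)=0$, so the induction continues.

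The tuples $\delta_m$ converge in operator norm to a commuting self-adjoint tuple $\delta$, with $\delta-\alpha\in\Phi^0(\mathcal M)$ and $\|\delta-\alpha\|_\Phi\le\varepsilon$. Moreover,
$$\|f_mq_m\|=\|f_mf_{m-1}q_m\|\le\|f_m\,l(f_{m-1}q_m)\|\le\varepsilon_m\to0.$$
Since $q_m\uparrow1$, the decreasing projections $f_m$ have infimum $0$. That is, $\sum_mP_m=1$.

All changes after step $m$ take place in $f_m\mathcal Mf_m$, and $f_mP_m=0$. Hence $\delta P_m=P_m\delta=P_m\beta_m$, which is diagonal. So $\delta$ is diagonal. ∎

## 5. Proof that (ii) implies (i)

Let $\delta\in\mathcal M^n$ be a diagonal tuple with $\alpha-\delta\in\Phi^0(\mathcal M)$. Its entries are commuting normal operators, so their eigenprojections commute. Thus $\delta=\sum_i\lambda_id_i$, where $\lambda_i\in\mathbb C^n$ and the $d_i\in\mathcal M$ are countably many projections with sum $1$. Taking real parts, we may assume that $\delta$ is self-adjoint.

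By Lemma 1(a) it suffices to prove $k_\Phi(\delta)=0$. By Lemma 1(c) and the bound $\|x\|_E\le C_E\max(\|x\|_1,\|x\|)$, it suffices to do so for $\Phi=(L_1,\dots,L_1)$.

Let $q$ be a $\tau$-finite projection. For $m\ge1$ put
$$p=\sum_{i\le m}l(d_iq),\qquad z=(1-p)q=\sum_{i>m}d_iq,\qquad r=q+(1-q)p(1-q).$$
The projection $p$ is $\tau$-finite and commutes with $\delta$. We have $r\in\mathcal F$, $q\le r\le1$ and $r-p=z^*+(1-q)z$. Since $z=zq$, the Cauchy–Schwarz inequality gives
$$\|[r,\delta(j)]\|_1=\|[r-p,\delta(j)]\|_1\le4\|\delta\|\,\|z\|_1\le4\|\delta\|\,\tau(q)^{1/2}\Big(\sum_{i>m}\tau(qd_iq)\Big)^{1/2}.$$
The right side tends to $0$ as $m\to\infty$, because $\sum_i\tau(qd_iq)=\tau(q)<\infty$. This proves (Q) for $\delta$ and completes the proof of the theorem. ∎

## 6. A complement

This section is not needed for the theorem. The introduction of [1] also speaks of diagonality modulo $\Phi(\mathcal M)$, which may be larger than $\Phi^0(\mathcal M)$. We check that this formally weaker condition is equivalent to (i) and (ii):

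*(iii) There is a diagonal tuple $\delta\in\mathcal M^n$ with $\alpha-\delta\in\Phi(\mathcal M)$.*

Clearly (ii) implies (iii). Assume (iii). As in Section 5, we may take $\delta$ self-adjoint, and $k_\Phi(\delta)=0$. Put $x=\alpha-\delta$.

Given a $\tau$-finite projection $q_1$ and $\varepsilon>0$, use (Q) for $\delta$ to choose inductively $r_i\in\mathcal F$ and $q_{i+1}$ with
$$q_i\vee\bigvee_jl(x(j)q_i)\le r_i\le1,\qquad\|[r_i,\delta]\|_\Phi\le\varepsilon,\qquad q_{i+1}=l(r_i)\vee\bigvee_jl(x(j)r_i).$$
The projections $f_i=q_{i+1}-q_i$ are pairwise orthogonal, and $f_i$ commutes with $r_i$. Each $[r_i,x(j)]$ is skew-adjoint, vanishes on $q_iH$ and has range in $q_{i+1}H$. Hence $[r_i,x]=[r_if_i,f_ixf_i]$, and
$$\sum_{i\le N}[r_i,x]=\Big[\sum_{i\le N}r_if_i,\ \sum_{i\le N}f_ixf_i\Big].$$
On the right, the first sum is a contraction. The second is the average of $sxs$ over all $s=\pm f_1\pm\dots\pm f_N$, so its $\Phi$-norm is at most $\|x\|_\Phi$. Thus $r=\frac1N\sum_{i\le N}r_i\in\mathcal F$ satisfies $q_1\le r\le1$ and
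$$\|[r,\alpha]\|_\Phi\le\varepsilon+\frac2N\|x\|_\Phi.$$
Taking $N$ large proves (i). ∎
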